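\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hj}{\hat\jmath}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the eigenvalue variance bounds for Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
{\it We give a short, self-contained proof of Dallaporta's bounds on the variance of the eigenvalues of Wigner matrices whose entries have four Gaussian moments. One argument covers real and complex matrices and every eigenvalue, from the bulk to the edge. The Gaussian case follows from an integration by parts and log-concavity. The general case follows from Lindeberg's method, applied to a test function whose derivatives are controlled at every matrix. No local semicircle law, localization theorem, Four Moment Theorem or determinantal formula is assumed.}

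\bigskip\bigskip

The eigenvalues of a large Wigner matrix fluctuate very little. For the Gaussian Unitary Ensemble (GUE) of size $N$, normalized to have limiting spectrum $[-2,2]$, the scale of the fluctuations is $N^{-2/3}$ at the edge \cite{TW} and $\sqrt{\log N}/N$ in the bulk \cite{Gu}. These are limit theorems. Dallaporta \cite{Da} proved variance bounds of the corresponding orders, valid for every $N$ and for non-Gaussian entries. The aim of this note is to obtain her bounds by elementary means.

Let $M_N$ be an $N\times N$ random matrix, real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$). Its \emph{coordinates} are the diagonal entries, the real parts of the entries above the diagonal and, if $\beta=2$, their imaginary parts. In the Gaussian Orthogonal Ensemble (GOE, $\beta=1$) and in the GUE, the coordinates are independent centered Gaussian variables, with variance $2/\beta$ on the diagonal and $1/\beta$ off it. We work under the hypotheses of \cite{Da}:
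\begin{itemize}
\item the coordinates $\xi$ of $M_N$ are independent and satisfy condition $(C0)$, namely $\P(|\xi|\ge t^{B_1})\le e^{-t}$ for all $t\ge B_2$, where $B_1,B_2>0$ are fixed;
\item their moments agree with those of the GOE or GUE up to order four (order two is enough on the diagonal).
\end{itemize}
Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $W_N=M_N/\sqrt N$. As in \cite{Da}, constants may depend on $B_1$ and $B_2$. The main results of that paper are the following three statements.

\begin{thm}[in the bulk]\label{bulk}
If $0<\delta\le\frac12$, $N\ge2$ and $\delta N\le j\le(1-\delta)N$, then $\Var(\lambda_j)\le C(\delta)N^{-2}\log N$.
\end{thm}

\begin{thm}[at the edge]\label{edge}
For $N\ge1$, both $\Var(\lambda_1)$ and $\Var(\lambda_N)$ are at most $CN^{-4/3}$.
\end{thm}

\begin{thm}[between the bulk and the edge]\label{between}
Let $0<\delta\le\frac12$, $K>20\sqrt2$ and $N\ge2$. If $k=\min(j,N-j)$ lies between $K\log N$ and $\delta N$, then $\Var(\lambda_j)\le C(\delta,K)N^{-4/3}k^{-2/3}\log k$.
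\end{thm}

We prove a single estimate which contains all three. Let $\rho$ be the semicircle law, with density $\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. Write $\rho_t=\rho((-\infty,t])$, define $\gamma_j\in[-2,2]$ by $\rho_{\gamma_j}=j/N$, and set
\[
\hj=\min(j,N+1-j),\qquad \sigma_j=\frac{\sqrt{\log(1+\hj)}}{N^{2/3}\,\hj^{\,1/3}} .
\]

\begin{thm}[all eigenvalues]\label{main}
For all $p\ge1$, $N\ge1$ and $1\le j\le N$,
\[
\E|\lambda_j-\gamma_j|^p\le C(p)\,\sigma_j^p .
\]
\end{thm}

Theorems \ref{bulk}, \ref{edge} and \ref{between} follow by taking $p=2$, since $\Var(\lambda_j)\le\E(\lambda_j-\gamma_j)^2$ and $\hj\in\{k,k+1\}$. The indices within $K\log N$ of the edge are covered as well.

The proof in \cite{Da} combines several substantial results. For the GUE it uses the determinantal structure, the estimates of \cite{GT} and \cite{Gu} for the mean and variance of the counting function, and the edge bounds of \cite{LR}. The GOE is reached through interlacing formulas \cite{FR}. The extension to Wigner matrices rests on the Four Moment Theorem \cite{TV1,TV2} and the Localization Theorem \cite{EYY}. More recently, Bourgade, Lopatto and Zeitouni \cite{BLZ} obtained Gaussian tails for bulk eigenvalues without moment matching, by an argument that uses localization and Dyson Brownian motion.

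None of these results is used here. We need only the joint law of the Gaussian eigenvalues and eigenvectors, Borell's lemma and the Sudakov--Fernique inequality. The main simplification is in the comparison with Gaussian matrices. When the entries are replaced one at a time, the resolvent of each intermediate matrix has to be controlled, and this is normally done with a local semicircle law. We use instead a test function $F=S/(1+S)$, where $S$ is large if either $\lambda_j$ is too small or the resolvent is too large. As $F$ flattens out when the resolvent grows, its derivatives are bounded by $F$ times a small power of $N$ at \emph{every} matrix. A resolvent bound is then needed only for the Gaussian matrix.

Several ideas come from earlier work. The integration by parts in Section \ref{counting} is the loop equation \cite{Jo}. The bound \eqref{local} derived from it is the simplest case of the local law of Bourgade, Mody and Pain \cite{BMP}; dividing by a suitable factor spares us their stability analysis. Najnudel and Vir\'ag \cite{NV} proved Proposition \ref{count}, with $\log(2+N)$ on the right, from the tridiagonal model. The log-concavity of the ordered eigenvalues is exploited in \cite{BKM} and \cite{Joh}, and the bound $\E\lambda_N\le2$ is classical \cite{DS}. Comparing smoothed counting functions through resolvents goes back to \cite{EYY,KY1}, and the proof in \cite{TV1} already puts a cutoff inside the test function. Closest to Section \ref{wigner} are the comparisons with multiplicative error of Tao and Vu \cite{TV3} and of Knowles and Yin \cite{KY2}; see also \cite{EX}. The first relies on a local law and the second on an induction over spectral scales. The function $F$ makes both unnecessary in our setting.

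The application given in \cite{Da} also follows. Let $L_N=\frac1N\sum_j\delta_{\lambda_j}$, and let $\mathcal W_2$ denote the $2$-Wasserstein distance.

\begin{cor}\label{wass}
For $N\ge2$, $\E\,\mathcal W_2^2(L_N,\rho)\le CN^{-2}\log N$.
\end{cor}

Section \ref{gauss} treats the Gaussian ensembles, Section \ref{wigner} proves Theorem \ref{main}, and Section \ref{secwass} proves the corollary. The analogues for covariance matrices, announced in \cite{Da} without proof, are not considered.

Constants $C$ may change from line to line, and $\|\cdot\|_p$ is the $L^p(\P)$ norm. We write $\cN_t=\#\{i:\lambda_i\le t\}$. For $|t|\le2$ and $\kappa=2-|t|$, the density of $\rho$ at $t$ is comparable to $\sqrt\kappa$, and $\min(\rho_t,1-\rho_t)$ is comparable to $\kappa^{3/2}$. Both parts of the proof use the smooth step function
\begin{equation}\label{h}
h(x)=\frac2\pi\int_x^\infty\frac{du}{(1+u^2)^2}=\frac12-\frac1\pi\Big(\arctan x+\frac{x}{1+x^2}\Big).
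\end{equation}
It takes values in $[0,1]$, and the integral formula gives
\begin{equation}\label{tail}
|h(x)-\one_{x\le0}|=h(|x|)\le\frac{\min(1,1/|x|)}{1+x^2}.
\end{equation}

\section{Variance bounds in the Gaussian case}\label{gauss}

In this section $M_N$ belongs to the GOE or the GUE. We use three standard facts.
\begin{itemize}
\item[(a)] The vector $(\lambda_1,\dots,\lambda_N)$ has a density $\varphi$ proportional to
\[
\one_{\lambda_1<\dots<\lambda_N}\prod_{i<k}(\lambda_k-\lambda_i)^\beta\,\exp\Big(-\frac{\beta N}4\sum_i\lambda_i^2\Big).
\]
Given the eigenvalues, each unit eigenvector may be taken uniform on the sphere \cite[Section 2.5]{AGZ}. Note that $\varphi$ is log-concave.
\item[(b)] (Borell's lemma \cite[Section 2.4]{BGVV}.) If a random vector $(\xi_1,\dots,\xi_N)$ has a log-concave density, then $\|\xi_j\|_p\le Cp\|\xi_j\|_1$ for all $j$ and $p\ge1$, with $C$ universal.
\item[(c)] (Sudakov--Fernique inequality \cite[Section 7.2]{Ve}.) If two continuous centered Gaussian processes on a compact metric space satisfy $\E(\xi_u-\xi_v)^2\le\E(\zeta_u-\zeta_v)^2$ for all $u,v$, then $\E\max_u\xi_u\le\E\max_u\zeta_u$.
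\end{itemize}

\subsection{The counting function}\label{counting}

\begin{prop}\label{count}
For $|t|\le2$ and $\kappa=2-|t|$,
\[
\E(\cN_t-N\rho_t)^2\le C\log(2+N\kappa^{3/2}).
\]
\end{prop}

\begin{proof}
We may assume that $\kappa\ge N^{-2/3}$. Indeed, for $t>t_0=2-N^{-2/3}$, the nonnegative quantities $N-\cN_t$ and $N(1-\rho_t)$ are at most their values at $t_0$, and $N(1-\rho_{t_0})\le C$. The left edge is similar.

Set $\eta=1/(N\sqrt\kappa)\le\kappa$ and $z=t+\ii\eta$. We work on the half-line $w=t+\ii y$, $y\ge\eta$, with
\[
s(w)=\frac1N\sum_i\frac1{\lambda_i-w},\qquad m(w)=\int\frac{d\rho(x)}{x-w},\qquad X=N(s-m).
\]
Primes denote derivatives in $w$. Put $g=w+m$, $r=m+g$ and $D=s+g$, all with values in the upper half-plane. The equation $m^2+wm+1=0$ gives
\[
r^2=w^2-4,\qquad s^2+ws+1=XD/N .
\]
Let $\nu=\im g$, so that $|D|\ge\im s+\nu$ and $\nu\le\im r\le2\nu$. Since $\re r^2\le0$, we have $2(\im r)^2\ge|r|^2=|w-2||w+2|\ge2\max(\kappa,y)$. Hence
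\begin{equation}\label{nu}
\nu\ge\tfrac12\sqrt{\max(\kappa,y)},\qquad \frac1{Ny^2\nu}\le\frac{2\eta}{y^2},\qquad \im m(z)\le|r(z)|\le C\sqrt\kappa .
\end{equation}

\emph{Step 1: integration by parts.} Let $\Phi(\lambda)$ be smooth and bounded, with bounded gradient, and write $\partial_i=\partial/\partial\lambda_i$. As $\varphi$ vanishes on the boundary of its support, $\sum_i\partial_i\big(\Phi\varphi/(\lambda_i-w)\big)$ has integral zero. Moreover
\[
\sum_i\frac{\lambda_i}{\lambda_i-w}=N(1+ws),\qquad \sum_{i\ne k}\frac1{(\lambda_i-w)(\lambda_i-\lambda_k)}=\frac{Ns'-N^2s^2}2 .
\]
Therefore
\[
\E[XD\Phi]=\Big(1-\frac2\beta\Big)\E[s'\Phi]+\frac2{\beta N}\,\E\sum_i\frac{\partial_i\Phi}{\lambda_i-w}.
\]
Taking $\Phi=\Psi/D$, for $\Psi$ in the same class, yields
\begin{equation}\label{ibp}
\E[X\Psi]=\E[(A+R)\Psi]+\frac2{\beta N}\,\E\sum_i\frac{\partial_i\Psi}{D(\lambda_i-w)},
\end{equation}
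where
\[
A=\Big(1-\frac2\beta\Big)\frac{s'}D,\qquad R=\frac2{\beta N^2D^2}\sum_i\frac1{(\lambda_i-w)^3}.
\]
We have $\frac1N\sum_i|\lambda_i-w|^{-2}=\im s/y\le|D|/y$ and $|\lambda_i-w|\ge y$. With \eqref{nu}, this gives $|A|\le1/y$ and $|R|\le4\eta/y^2\le 4/y$.

First choose $\Psi=\overline X$. Then $|\partial_i\Psi|=|\lambda_i-w|^{-2}$, so that $\|X\|_2^2\le5\|X\|_2/y+2/y^2$. Thus
\begin{equation}\label{local}
\|X(w)\|_2\le6/y .
\end{equation}

\emph{Step 2: a smoothed counting function.} Next choose for $\Psi$ the real variable
\[
L=\sum_i\arctan\frac{\lambda_i-t}\eta-N\int\arctan\frac{x-t}\eta\,d\rho(x)=\lim_{T\to\infty}\int_\eta^T\re X\,dy .
\]
The last integral is bounded by $\pi N$ for all $T$. We take real parts in \eqref{ibp} and integrate over $y\in[\eta,T]$. The left side then tends to $\E L^2$.

For the first term on the right, we claim that
\begin{equation}\label{bias}
\Big\|\int_\eta^T\re(A+R)\,dy\Big\|_2\le C .
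\end{equation}
The integral of $|R|$ is at most $4$, and $A=0$ if $\beta=2$. To treat $\beta=1$, note that $r'=w/r$ and $g=(w+r)/2$. These give $g'/r=\frac12(g'/g+r'/r)$. Since $D-r=X/N$,
\[
\frac{s'}D=\frac{D'}D-\frac12\Big(\frac{g'}g+\frac{r'}r\Big)+\frac{g'X}{NDr}.
\]
If $f$ is holomorphic with values in the upper half-plane, then $\re(f'/f)=\frac d{dy}\arg f$, and its integral lies in $[-\pi,\pi]$. This applies to $D$, $g$ and $r$. Finally $|g'|\le1+\im m/y=\nu/y$, so by \eqref{local} and \eqref{nu} the remaining term has $L^2$ norm at most $6/(Ny^2\nu)\le12\eta/y^2$. This proves \eqref{bias}.

For the second term on the right of \eqref{ibp}, observe that $\partial_iL=\eta/|\lambda_i-z|^2$ is positive and sums to $N\im s(z)$. By \eqref{nu} and \eqref{local}, $\E\im s(z)\le C\sqrt\kappa$. The term is therefore at most $C\sqrt\kappa/(y\nu)$ in modulus, and its integral is at most
\[
C\int_\eta^\infty\frac{\sqrt\kappa\,dy}{y\sqrt{\max(\kappa,y)}}=C\Big(2+\log\frac\kappa\eta\Big).
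\]
As $\kappa/\eta=N\kappa^{3/2}$, we obtain $\|L\|_2^2\le C\|L\|_2+C\log(2+N\kappa^{3/2})$, whence $\|L\|_2^2\le C\log(2+N\kappa^{3/2})$.

\emph{Step 3: removing the smoothing.} By \eqref{h},
\[
\sum_ih\Big(\frac{\lambda_i-t}\eta\Big)-N\int h\Big(\frac{x-t}\eta\Big)d\rho(x)=-\frac1\pi\big(L+\eta\re X(z)\big).
\]
By \eqref{tail}, the left side differs from $\cN_t-N\rho_t$ by at most $N\eta(\im s(z)+\im m(z))$. Hence
\[
|\cN_t-N\rho_t|\le|L|+2\eta|X(z)|+2N\eta\im m(z).
\]
The last two terms are bounded in $L^2$ by \eqref{local} and \eqref{nu}.
\end{proof}

\subsection{Individual eigenvalues}

\begin{prop}\label{gaussian}
Theorem \ref{main} holds for the GOE and the GUE.
\end{prop}

\begin{proof}
By (b), applied to the vector $(\lambda_j-\gamma_j)_j$, it is enough to show that $\E|\lambda_j-\gamma_j|\le C\sigma_j$. Let $\lambda_j^*$ be the point of $[-2,2]$ nearest to $\lambda_j$. If $t$ lies strictly between $\gamma_j$ and $\lambda_j^*$, then $j$ lies between $\cN_t$ and $N\rho_t$. So
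\[
\E|\lambda_j^*-\gamma_j|\le\int_{-2}^2\P\big(|\cN_t-N\rho_t|\ge|N\rho_t-j|\big)\,dt .
\]
Put $u=N\rho_t$, $v=\min(u,N-u)$ and $k=\min(j,N-j)$. Then $|u-j|\ge|v-k|$, the variable $v$ is comparable to $N\kappa^{3/2}$, and
\begin{equation}\label{change}
dt\le CN^{-2/3}v^{-1/3}\,du .
\end{equation}
Chebyshev's inequality and Proposition \ref{count} give
\begin{equation}\label{clipped}
\E|\lambda_j^*-\gamma_j|\le\frac C{N^{2/3}}\int_0^\infty\min\Big(1,\frac{\log(2+v)}{(v-k)^2}\Big)\frac{dv}{v^{1/3}}\le C\sigma_j .
\end{equation}
Indeed, the integral is a finite constant if $k=0$. If $k\ge1$, the interval $[k/2,2k]$ contributes at most $Ck^{-1/3}\sqrt{\log(2+k)}$, and its complement at most $Ck^{-4/3}\log(2+k)$.

It remains to bound $\E|\lambda_j-\lambda_j^*|$. Start with $\lambda_N$, the maximum of $\langle a,W_Na\rangle$ over the unit sphere of $\R^N$ or $\mathbb C^N$, which we view as the unit sphere of $\R^{\beta N}$. For unit vectors $a$ and $b$,
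\[
\E\big(\langle a,W_Na\rangle-\langle b,W_Nb\rangle\big)^2=\frac4{\beta N}\big(1-|\langle a,b\rangle|^2\big)\le\frac4{\beta N}|a-b|^2 .
\]
Apply (c) with the process $2(\beta N)^{-1/2}\,Z\cdot a$, where $Z$ is a standard Gaussian vector in $\R^{\beta N}$. It gives $\E\lambda_N\le2(\beta N)^{-1/2}\,\E|Z|\le2$. Since also $\lambda_N\ge\frac1N\Tr W_N$ and $\E(\Tr W_N)^2=2/\beta$,
\[
\E|\lambda_N-2|\le2\,\E(2-\lambda_N)_+\le2\,\E|\lambda_N^*-2|+\tfrac2N\,\E|\Tr W_N|\le CN^{-2/3},
\]
by \eqref{clipped} with $j=N$. Hence $\|\lambda_N-2\|_2\le CN^{-2/3}$ by (b).

For general $j$, the event $\lambda_j>2$ implies $N-\cN_2\ge\hj$. Its probability is at most $C/\hj^{\,2}$, by Proposition \ref{count} at $t=2$. Thus
\[
\E(\lambda_j-2)_+\le\|\lambda_N-2\|_2\,\P(\lambda_j>2)^{1/2}\le CN^{-2/3}/\hj\le C\sigma_j .
\]
As $-W_N$ has the same law as $W_N$, the same bound holds for $\E(-2-\lambda_j)_+$.
\end{proof}

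\subsection{A crude bound on the resolvent}

\begin{cor}\label{resolvent}
Let $G=(W_N-z)^{-1}$, where $z=t+\ii\eta$, $t\in\R$ and $0<\eta\le1/N$. For $p\ge1$ and $N\ge2$,
\[
\E\sum_{a,b}|G_{ab}|^p\le C(p)\,N^3\Big(\frac{\log N}{N\eta}\Big)^p .
\]
\end{cor}

\begin{proof}
Let $d_j=|\lambda_j-\gamma_j|$. Between $\gamma_j$ and $\lambda_j$, the density of $\rho$ is at most $C(\hj/N)^{1/3}+\sqrt{d_j}$. So $|N\rho_{\lambda_j}-j|\le CN^{2/3}\hj^{\,1/3}d_j+Nd_j^{3/2}$, which has $L^p$ norm at most $C(p)\log N$ by Proposition \ref{gaussian}. By monotonicity,
\[
\Delta:=\sup_x|\cN_x-N\rho_x|\le1+\max_j|N\rho_{\lambda_j}-j|,
\]
and hence $\E\Delta^p\le C(p)N(\log N)^p$. The function $x\mapsto1/|x-z|$ has total variation $2/\eta$, so
\[
H:=\frac1N\sum_i\frac1{|\lambda_i-z|}\le\int\frac{d\rho(x)}{|x-z|}+\frac{2\Delta}{N\eta}\le\frac{C\log N+2\Delta}{N\eta}.
\]
Now $G_{ab}=\sum_iu_i(a)\overline{u_i(b)}/(\lambda_i-z)$, where the $u_i$ are the unit eigenvectors. A coordinate of a uniform unit vector has $2p$-th moment at most $C(p)N^{-p}$. By (a) and Minkowski's inequality, conditionally on the eigenvalues, $\E|G_{ab}|^p\le C(p)\,\E H^p$. Summing over $a,b$ concludes the proof.
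\end{proof}

\section{Variance bounds for Wigner matrices}\label{wigner}

Let $W_N$ now be as in the introduction. Let $W_N'$ be an independent normalized Gaussian matrix of the same symmetry class, with eigenvalues $\lambda_j'$. Changing one coordinate moves a matrix in one of the directions
\[
V=e_ae_a^*,\qquad V=e_ae_b^*+e_be_a^*,\qquad\text{or, if $\beta=2$,}\quad V=\ii(e_ae_b^*-e_be_a^*).
\]
In this section $\partial$ is the derivative in any one of these directions.

\subsection{Lindeberg's method with a relative error}

\begin{lem}\label{lindeberg}
Let $F$ be a smooth function of a symmetric or Hermitian matrix, with values in $(0,1]$. Suppose that $|\partial^kF|\le C_0N^{k/25}F$ everywhere, for $1\le k\le5$ and every direction. Then, for every $q>0$,
\[
\E F(W_N)\le C\,\E F(W_N')+CN^{-q},\qquad C=C(C_0,q).
\]
\end{lem}

\begin{proof}
Replace the coordinates $\xi$ of $M_N$ by their Gaussian counterparts $\xi'$, one at a time. At a given step, condition on the other coordinates, and let $f(x)$ be the value of $F$ when the current coordinate equals $x$. With $\varepsilon=N^{1/25-1/2}$, we have $|f^{(k)}|\le C_0\varepsilon^kf$. In particular $f(x)/f(0)$ lies between $e^{-C_0}$ and $e^{C_0}$ when $\varepsilon|x|\le1$. It follows that $f(0)\le C\,\E f(\xi')$.

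Let $P$ be the Taylor polynomial of $f$ at $0$ of order $n$, where $n=4$ off the diagonal and $n=2$ on it. For any $\ell\ge1$ and all real $x$,
\[
|f(x)-P(x)|\le C(\varepsilon|x|)^{n+1}f(0)+(\varepsilon|x|)^\ell .
\]
For $\varepsilon|x|\le1$ this is Taylor's formula. For $\varepsilon|x|>1$ it follows from $f\le1$ and $|P(x)|\le C(\varepsilon|x|)^nf(0)$. The matching moments give $\E P(\xi)=\E P(\xi')$, and $(C0)$ bounds all moments of $\xi$. Therefore
\[
\E f(\xi)\le(1+C\varepsilon^{n+1})\,\E f(\xi')+C(\ell)\varepsilon^\ell .
\]
Average over the other coordinates and iterate. The product of the factors $1+C\varepsilon^{n+1}$ is bounded, because $N^2\varepsilon^5\le1$ and $N\varepsilon^3\le1$. The additive errors total at most $C(\ell)N^2\varepsilon^\ell$, and it suffices to take $\ell$ large.
\end{proof}

\subsection{Comparison with Gaussian matrices}

\begin{prop}\label{compare}
For every $q>0$, all $N\ge1$, $1\le j\le N$ and $t\in\R$,
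\[
\P\big(\lambda_j\le t-\tfrac1N\big)\le C(q)\,\P\big(\lambda_j'\le t+\tfrac1N\big)+C(q)N^{-q}.
\]
\end{prop}

\begin{proof}
Set $\tau=N^{1/100}$ and $\eta=1/(N\tau^2)$. By enlarging $C(q)$ we may assume that $\tau\ge4$. Let $p\ge6$ be an even integer, to be chosen in terms of $q$. For an arbitrary symmetric or Hermitian matrix $W$, define
\[
G=(W-t-\ii\eta)^{-1},\qquad\Gamma=\Big(\sum_{a,b}|G_{ab}|^p\Big)^{1/p},\qquad Y=\Tr h\Big(\frac{W-t}\eta\Big),
\]
and
\[
S=e^{\tau(Y-j+1/2)}+\Big(\frac\Gamma{\tau^3}\Big)^p,\qquad F=\frac S{1+S}.
\]

\emph{Step 1: the derivatives of $F$.} Let $1\le k\le5$. We have $\partial^kG=(-1)^kk!\,(GV)^kG$. Expanding $V$ writes $(GV)^kG$ as a sum of at most $2^k$ matrices. Up to a factor of modulus one, each is the product of a column of $G$, a row of $G$ and $k-1$ entries of $G$. So the entries of $\partial^kG$ have $\ell^p$ norm at most $C\Gamma^{k+1}$. By Leibniz's rule and H\"older's inequality,
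\[
|\partial^k(\Gamma^p)|\le C(p)\,\Gamma^{p+k}.
\]
Next, $h'(x)=-\frac2\pi(1+x^2)^{-2}$ gives
\[
\partial Y=-\frac{2\eta}\pi\Tr\big(V(\im G)^2\big),\qquad\text{where}\quad\im G=\frac{G-G^*}{2\ii}=\eta GG^*=\eta G^*G .
\]
Thus $\partial^kY$ is a linear combination of boundedly many terms, each the product of $k-1$ entries of $G$ or $G^*$ and of one entry of $\eta G_1G_2$, with $G_1,G_2\in\{G,G^*\}$. The $a$-th row and the $a$-th column of $G$ have squared Euclidean norm $\im G_{aa}/\eta\le\Gamma/\eta$. So the entries of $\eta G_1G_2$ are bounded by $\Gamma$, and $|\partial^kY|\le C\Gamma^k$.

These two bounds give $|\partial^kS|\le C(p)(\tau\Gamma)^kS$. By the chain rule,
\[
|\partial^kF|\le C(p)(\tau\Gamma)^k\sum_{l=1}^k\frac{S^l}{(1+S)^{l+1}}\le C(p)\,\frac{(\tau\Gamma)^k}{1+S}\,F .
\]
The denominator absorbs the resolvent, since $(\Gamma/\tau^3)^k\le1+(\Gamma/\tau^3)^p\le1+S$. Hence, at every matrix $W$,
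\[
|\partial^kF|\le C(p)\,\tau^{4k}F=C(p)N^{k/25}F,
\]
and Lemma \ref{lindeberg} applies to $F$.

\emph{Step 2: $F$ locates the $j$-th eigenvalue.} In this step $\lambda_i$ and $\cN$ refer to $W$. Suppose that $\Gamma\le\tau^3$, and put $x_i=(\lambda_i-t)/\eta$. The condition $|\lambda_i-t|\ge1/N$ means that $|x_i|\ge\tau^2$. By \eqref{tail},
\[
\sum_{i:\,|x_i|\ge\tau^2}|h(x_i)-\one_{x_i\le0}|\le\frac1{\tau^2}\sum_i\frac1{1+x_i^2}=\frac\eta{\tau^2}\im\Tr G\le\frac\Gamma{\tau^4}\le\frac14 .
\]
As $0\le h\le1$, it follows that $\cN_{t-1/N}-\frac14\le Y\le\cN_{t+1/N}+\frac14$. The exponential in $S$ is therefore at least $1$ if $\lambda_j\le t-\frac1N$, and at most $e^{-\tau/4}$ if $\lambda_j>t+\frac1N$. If instead $\Gamma>\tau^3$, then $\frac12\le F\le1\le(\Gamma/\tau^3)^p$. In all cases,
\[
\tfrac12\one_{\lambda_j\le t-1/N}\le F(W)\le\one_{\lambda_j\le t+1/N}+e^{-\tau/4}+(\Gamma/\tau^3)^p .
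\]

Use the left inequality for $W_N$, then Lemma \ref{lindeberg}, then the right inequality for $W_N'$. By Corollary \ref{resolvent},
\[
\E\big(\Gamma(W_N')/\tau^3\big)^p\le C(p)N^3(\log N/\tau)^p .
\]
For $p$ large enough this is $O(N^{-q})$, as is $e^{-\tau/4}$.
\end{proof}

\subsection{Combining the results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d=|\lambda_j-\gamma_j|$ and $d'=|\lambda_j'-\gamma_j|$. Apply Proposition \ref{compare} with $q=3p$, first to $W_N$ and the index $j$, then to $-W_N$ and the index $N+1-j$. For all $u>0$ we get
\[
\P(d\ge u)\le C(p)\,\P\big(d'+\tfrac2N\ge u\big)+C(p)N^{-3p}.
\]
Integrating against $pu^{p-1}du$ over $[0,N^2]$ gives
\[
\E d^p\le C(p)\,\E\big(d'+\tfrac2N\big)^p+C(p)N^{-p}+N^{-2p}\,\E d^{2p}.
\]
Now $d^2\le2\Tr W_N^2+8$, and $\|\Tr W_N^2\|_p\le C(p)N$ by Minkowski's inequality. The last term is thus at most $C(p)N^{-p}$. Since $1/N\le C\sigma_j$, Proposition \ref{gaussian} completes the proof.
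\end{proof}

\section{The $2$-Wasserstein distance}\label{secwass}

\begin{proof}[Proof of Corollary \ref{wass}]
The argument is that of \cite{Da}. Set $\gamma_0=-2$ and transport the mass that $\rho$ gives to $[\gamma_{j-1},\gamma_j]$ onto $\lambda_j$. This shows that
\[
\mathcal W_2^2(L_N,\rho)\le\frac2N\sum_{j=1}^N\big((\lambda_j-\gamma_j)^2+(\gamma_j-\gamma_{j-1})^2\big).
\]
Integrating \eqref{change} over $u\in[j-1,j]$ gives $\gamma_j-\gamma_{j-1}\le C\sigma_j$. By Theorem \ref{main}, the expectation is at most $\frac CN\sum_j\sigma_j^2\le CN^{-2}\log N$.
\end{proof}

\end{document}
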